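\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\lp}{{}^{\perp}}

\begin{document}
\title{On precovers induced by non-cotorsion modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Dedekind domain with countable spectrum. It is shown consistent that, for all $R$-modules $N$ below any prescribed cardinality, $\lp N$-precovers always exist if and only if $N$ is cotorsion. With GCH, the equivalence is consistent for all $N$ of size at most the continuum together with all constructible $R$ and $N$. The groups that have a Whitehead precover in the model of Eklof and Shelah are also determined.
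\end{abstract}
\maketitle

For a class $\mathcal C$ of modules, put
\begin{align*}
\lp\mathcal C&=\{A:\Ext(A,C)=0\text{ for all }C\in\mathcal C\},\\
\mathcal C^\perp&=\{A:\Ext(C,A)=0\text{ for all }C\in\mathcal C\},
\end{align*}
and let $\mathcal F=\lp\mathcal C$. A map $f:B\to M$ with $B\in\mathcal F$ is an \emph{$\mathcal F$-precover} if every map from a member of $\mathcal F$ to $M$ factors through it. This is automatic when $f$ is onto and $\ker f\in\mathcal F^\perp$; such a precover is \emph{special}.

Eklof and Trlifaj \cite{ET1} showed that all modules have special precovers when $\mathcal F^\perp=B^\perp$ for a single module $B$. In \cite{ET2} they verified this condition in ZFC for $\mathcal F=\lp N$, where $N$ is a cotorsion module over a Dedekind domain. Assuming V = L, they verified it for every module $N$ over a hereditary ring. Cox \cite{Cox} later obtained the consistency of the condition for all classes $\mathcal C$ over hereditary rings, relative to Vop\v enka's Principle. In the opposite direction there is the following theorem on the class $\mathcal W=\lp\mathbb Z$ of Whitehead groups.

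\begin{theorem}[Eklof--Shelah \cite{ES0,ES2}]\label{ES}
It is consistent with ZFC + GCH that $\mathbb Q$ has no $\mathcal W$-precover.
\end{theorem}

Unless stated otherwise, $R$ is a Dedekind domain with countably many maximal ideals and with quotient field $Q\ne R$. Recall that $N$ is \emph{cotorsion} if $\Ext(Q,N)=0$. Eklof, Shelah and Trlifaj \cite{EST}, extending a result of \cite{ES2}, proved that the sufficient condition above can fail for all non-cotorsion $N$. That result does not decide whether the precovers themselves exist. We show that they need not.

\begin{theorem}\label{main}
It is consistent with ZFC + GCH that for every $R$, every $R$-module $N$ of cardinality $\le2^{\aleph_0}$ and every regular $\kappa\ge|R|+|N|$, the following are equivalent:
\begin{enumerate}
\item[(a)] every module has a $\lp N$-precover;
\item[(b)] $Q^{(\kappa^+)}$ has a $\lp N$-precover;
\item[(c)] $N$ is cotorsion.
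\end{enumerate}
Moreover, (a) and (b) fail for every $N$, of any size, which has a non-cotorsion homomorphic image of cardinality $\le2^{\aleph_0}$.
\end{theorem}

The cardinal $\kappa^+$ is best possible: for the non-cotorsion module $N=R^{(\kappa)}$, any epimorphism $R^{(\kappa)}\to Q^{(\kappa)}$ is a special precover. In particular, $\mathbb Q$ itself has a $\lp\mathbb Z^{(\omega)}$-precover.

The model for Theorem \ref{main} is the one used for Theorem \ref{ES}. We call it $V$, and list its properties in Theorem \ref{model}. One further forcing raises the bound on $|N|$ as far as we please.

\begin{theorem}\label{large}
Let $\theta\ge\aleph_2$ be regular in $V$, and let $V[G]$ be the cofinality-preserving extension by $\theta$ Cohen subsets of $\omega_1$. In $V[G]$, suppose that $|R|+|N|<\theta$, or that $R,N\in V$. Then every module has a $\lp N$-precover if and only if $N$ is cotorsion.
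\end{theorem}

For $\theta=\aleph_2$ the extension satisfies GCH, and by homogeneity its hereditarily ordinal definable sets lie in $V$. So the equivalence is consistent with GCH for all hereditarily ordinal definable $R$ and $N$, in particular for all constructible ones, with no bound on their size.

We do not obtain a single model in which the equivalence holds for all $N$ (see Remark \ref{limit}). For arbitrary $N$, the next theorem confines a possible failure to successors of certain singular cardinals.

\begin{theorem}\label{rank}
In $V$, let $N_0$ be a non-cotorsion homomorphic image of $N$, and let $\kappa\ge|R|+|N|$ be regular. Then the rank of any $A\in\lp N\cap(\lp N)^\perp$ is either at most $\kappa$, or of the form $\mu^+$ with $\mu$ singular and $\aleph_0<\cf\mu<|N_0|$.
\end{theorem}

This contains the consistency result of \cite{EST}. Indeed, if $(\lp N)^\perp=B^\perp$, then \cite[Theorem 2]{ET1}, applied to $B\oplus R$, gives members of $\lp N\cap(\lp N)^\perp$ of rank $\nu^{++}$ for all large $\nu$.

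For $N=R=\mathbb Z$, Theorem \ref{ES} can be completed as follows.

\begin{theorem}\label{white}
In $V$, an abelian group has a $\mathcal W$-precover if and only if it is the direct sum of a finite group and a Whitehead group.
\end{theorem}

Two lemmas of ZFC connect precovers with ranks. The first uses the idea of \cite[Theorem 6]{ES0}, but needs neither diamond nor cardinality bounds. Over a hereditary ring, $\lp\mathcal C$ is closed under submodules and $\mathcal C^\perp$ under quotients; we use this constantly.

\begin{lemma}\label{special}
Let $R$ be any hereditary ring and $\mathcal F=\lp\mathcal C$. Every $\mathcal F$-precover $f:B\to M$ restricts to a special precover on some submodule of $B$.
\end{lemma}

\begin{proof}
For each submodule $B'\subseteq B$ with $B'\cap\ker f\notin\mathcal F^\perp$, choose $H_{B'}\in\mathcal F$ with $\Ext(H_{B'},B'\cap\ker f)\neq0$. Let $H\in\mathcal F$ be the direct sum of these modules. By \cite[Theorem 10]{ET1} there is an epimorphism $g:X\to M$ with $\ker g\in H^\perp$ and $X\in\lp(H^\perp)\subseteq\mathcal F$. Write $g=fh$ and put $B'=h(X)$. Then $B'\in\mathcal F$, $f(B')=M$, and $B'\cap\ker f=h(\ker g)\in H^\perp$. By the choice of $H$, it follows that $B'\cap\ker f\in\mathcal F^\perp$.
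\end{proof}

A module $B$ is \emph{reduced} if $\Hom(Q,B)=0$. Its torsion submodule is written $tB$. Factoring out the divisible part of a module $N_0$ makes it reduced and does not change $\lp N_0$.

\begin{lemma}\label{count}
Let $N_0$ be a reduced non-cotorsion image of $N$.
\begin{enumerate}
\item[(a)] If $A\in\lp N$, then $\Hom(tA,N_0)=0$ and $A/tA\in\lp N_0$.
\item[(b)] Let $\kappa\ge|R|+|N|$ and $2^\kappa<2^{\kappa^+}$. If $Q^{(\kappa^+)}$ has a $\lp N$-precover, then some $A\in\lp N\cap(\lp N)^\perp$ has rank $>\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\lp N\subseteq\lp N_0$. If $p$ is a maximal ideal and $R/p$ embeds in $A$, then $\Ext(R/p,N_0)=0$, so $pN_0=N_0$. The $p$-primary part of $N_0$ is then divisible, hence zero. Thus $\Hom(tA,N_0)=0$, and so $\Ext(A/tA,N_0)$ embeds in $\Ext(A,N_0)=0$.

(b) Let $A$ be the kernel of a special precover, given by Lemma \ref{special}. Then $A\in\lp N\cap(\lp N)^\perp$. The group $\Hom(A/tA,N_0)=\Hom(A,N_0)$ maps onto $\Ext(Q,N_0)^{\kappa^+}$, so it has at least $2^{\kappa^+}$ elements. If $A$ had rank $\le\kappa$, this group would have at most $2^\kappa$ elements.
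\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{rank}]
That (c) implies (a) is proved in \cite{ET2}, and (a) trivially implies (b). Suppose $N$ has a non-cotorsion image $N_0$ of cardinality $\le2^{\aleph_0}=\aleph_1$. Then the second alternative of Theorem \ref{rank} cannot occur, so (b) fails by Lemma \ref{count}(b).
\end{proof}

To prove Theorem \ref{rank}, we must find, for a given large $A\in\lp N$, a module $H\in\lp N$ with $\Ext(H,A)\ne0$. The ladder modules $H$, and the division into cases according to $|A|$, are adapted from \cite{ES0}. The arguments there depend on the $\aleph_1$-freeness of Whitehead groups, which members of $\lp N$ need not have. Section 1 provides a substitute. Sections 2 and 3 establish the two required properties of $H$, and Section 4 proves Theorem \ref{large}.

\section{Quotients which are not cotorsion}

Let $\bar r=(r_n)_{n<\omega}$ be a sequence of non-zero elements of $R$. A sequence $(a_n)$ in a module $B$ is \emph{$\bar r$-solvable} in $B$ if there are $y_n\in B$ with
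\[
y_n-r_ny_{n+1}=a_n\qquad(n<\omega).
\]
Such sequences form a submodule of $B^\omega$ which contains the eventually zero sequences.

Call $\bar r$ \emph{exhaustive} if each non-zero element of $R$ divides some $r_0\cdots r_n$. In that case $Q$ is presented by generators $y_n$ and the independent relators $y_n-r_ny_{n+1}$. Hence $B$ is cotorsion if and only if all sequences in $B$ are $\bar r$-solvable. Since the spectrum is countable, there is an exhaustive sequence $\bar\rho$. We fix one, and say \emph{solvable} for $\bar\rho$-solvable.

A submodule of a torsion-free module is \emph{pure} if the quotient is torsion-free. A torsion-free module is reduced exactly when $Q$ does not embed in it. Since $R$ is noetherian and $Q$ is countably generated, a torsion-free module of rank $\nu$ is generated by at most $\nu+\aleph_0$ elements.

The next lemma is a variant of \cite[Lemma 2.4]{EST}.

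\begin{lemma}\label{nosol}
Let the torsion-free module $B$ be the union of pure submodules $B_0\subseteq B_1\subseteq\cdots$. If $a_n\in B_{n+1}\setminus(B_n+r_nB)$ for all $n$, then $(a_n)$ is not $\bar r$-solvable in $B$.
\end{lemma}

\begin{proof}
Suppose $(y_n)$ is a solution, and $y_0\in B_m$. By purity, $y_1,\dots,y_m\in B_m$. Then $a_m=y_m-r_my_{m+1}\in B_m+r_mB$, a contradiction.
\end{proof}

For regular uncountable $\sigma$, a \emph{$\sigma$-filtration} of $T$ is a continuous increasing chain $(T_\varepsilon)_{\varepsilon<\sigma}$ with union $T$, each member of which has fewer than $\sigma$ generators. The following lemma is standard (cf.\ \cite[Chap.\ XII]{EM}). We give the proof because its first half is needed again in Section 4.

\begin{lemma}\label{diamond}
Assume $\diamondsuit_\sigma(E)$ and $|N|\le\sigma$. If $(T_\varepsilon)$ is a $\sigma$-filtration of $T\in\lp N$, then $\{\varepsilon\in E:T_{\varepsilon+1}/T_\varepsilon\in\lp N\}$ is stationary.
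\end{lemma}

\begin{proof}
We may assume $T_0=0$. Write $T_{\varepsilon+1}/T_\varepsilon=F'_\varepsilon/L_\varepsilon$ with $F'_\varepsilon$ free of rank $<\sigma$. Put $F_\varepsilon=\bigoplus_{i<\varepsilon}F'_i$ and $F=F_\sigma$. Lifting the presentations gives $\pi:F\to T$ with $\pi(F_\varepsilon)=T_\varepsilon$. As $L_\varepsilon$ is projective, there is $w_\varepsilon:L_\varepsilon\to F_\varepsilon$ with $\pi w_\varepsilon=\pi\restriction L_\varepsilon$. Induction on the last non-zero component shows that $\ker\pi=\bigoplus_\varepsilon(1-w_\varepsilon)L_\varepsilon$. Since $\Ext(T,N)=0$, every map $\ker\pi\to N$ extends to $F$. Therefore:
\begin{quote}
$(*)$ For any maps $\psi_\varepsilon:L_\varepsilon\to N$ there is $s:F\to N$ such that every $\psi_\varepsilon+sw_\varepsilon$ extends to $F'_\varepsilon$.
\end{quote}

If the conclusion fails, there is a club $C$ such that for each $\varepsilon\in E\cap C$ some $\tau_\varepsilon:L_\varepsilon\to N$ does not extend to $F'_\varepsilon$. Diamond provides maps $s_\varepsilon:F_\varepsilon\to N$ such that every $s:F\to N$ extends $s_\varepsilon$ for some $\varepsilon\in E\cap C$. For $\varepsilon\in E\cap C$, choose $\psi_\varepsilon\in\{0,\tau_\varepsilon\}$ so that $\psi_\varepsilon+s_\varepsilon w_\varepsilon$ does not extend. This contradicts $(*)$.
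\end{proof}

Write $S^\lambda_\sigma=\{\delta<\lambda:\cf\delta=\sigma\}$. A \emph{ladder system} on $S\subseteq S^\lambda_\sigma$ consists of strictly increasing cofinal maps $\eta_\delta:\sigma\to\delta$ for $\delta\in S$. It has \emph{$\kappa$-uniformization} if for all colourings $c_\delta:\sigma\to\kappa$ there is $f:\lambda\to\kappa$ such that, for each $\delta\in S$, $f(\eta_\delta(i))=c_\delta(i)$ for all sufficiently large $i<\sigma$. A set $E\subseteq\sigma$ is \emph{non-reflecting} if $E\cap\gamma$ is non-stationary in every $\gamma<\sigma$ of uncountable cofinality. For an infinite cardinal $\kappa$ we use the following hypothesis.

\begin{quote}
$(\mathbf P_\kappa)$ Every uncountable limit cardinal is singular. For every cardinal $\mu\ge\kappa$, we have $2^\mu=\mu^+$ and $\diamondsuit_{\mu^+}(S^{\mu^+}_{\cf\mu})$, and some stationary $S_\mu\subseteq S^{\mu^+}_{\cf\mu}$ carries a ladder system with $\kappa$-uniformization. For every regular uncountable $\sigma$, a non-reflecting stationary set $E_\sigma\subseteq S^\sigma_\omega$ is given, and $\diamondsuit_\sigma(E_\sigma)$ holds if $\sigma>\kappa$.
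\end{quote}

\emph{Until the end of Section 2 we assume $(\mathbf P_\kappa)$. We fix a non-cotorsion module $N_0$ with $|R|+|N_0|\le\kappa$, and a torsion-free $A\in\lp N_0$ with $|A|>\kappa$.} Then $|A|$ is also the rank of $A$.

\begin{lemma}\label{noncot}
If $B$ is a submodule of $A$ with $|B|<|A|$, then $A/B$ is not cotorsion. In particular, it is not divisible.
\end{lemma}

\begin{proof}
Let $\nu=|B|+\kappa$. Build a continuous strictly increasing chain $(B_\alpha)_{\alpha<\nu^+}$ of pure submodules of $A$ of cardinality $\le\nu$, with $B\subseteq B_0$. Arrange that $Q$ embeds in $B_{\alpha+1}/B_\alpha$ whenever it embeds in $A/B_\alpha$. The union of the chain belongs to $\lp N_0$, and $Q$ does not. So by Lemma \ref{diamond}, the set of $\alpha\in E_{\nu^+}$ for which $A/B_\alpha$ is reduced is stationary. Choose $\alpha_0<\alpha_1<\cdots$ in this set whose supremum $\alpha$ also belongs to it.

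Each $B_{\alpha_{n+1}}/B_{\alpha_n}$ is non-zero and reduced. Hence there are $r_n\ne0$ and
\[
a_n\in B_{\alpha_{n+1}}\setminus(B_{\alpha_n}+r_nB_{\alpha_{n+1}}).
\]
Replacing $r_n$ by $\rho_nr_n$, we make $\bar r$ exhaustive. By purity, $a_n\notin B_{\alpha_n}+r_nB_\alpha$. Lemma \ref{nosol} now gives $\Ext(Q,B_\alpha/B_{\alpha_0})\ne0$. This module embeds in $\Ext(Q,A/B_{\alpha_0})$, because $A/B_\alpha$ is reduced. Thus $A/B$ has a non-cotorsion image, and so it is not cotorsion.
\end{proof}

One more property of $N_0$ will be needed, at cardinals which may be smaller than $|N_0|$.

\begin{definition}
Let $\sigma$ be regular and uncountable. A module $N$ is \emph{$\sigma$-sensitive} if, for every $\sigma$-filtration $(T_\varepsilon)$ of a module in $\lp N$, there are stationarily many $\varepsilon\in E_\sigma$ such that $Q$ does not embed in $T_{\varepsilon+1}/T_\varepsilon$.
\end{definition}

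Lemma \ref{diamond} immediately gives:

\begin{corollary}\label{sens}
If $\diamondsuit_\sigma(E_\sigma)$ holds, every non-cotorsion module of cardinality $\le\sigma$ is $\sigma$-sensitive.\qed
\end{corollary}

\section{How to obtain non-split extensions}

\begin{definition}
Let $\mu\ge\kappa$ and $\sigma=\cf\mu$, and let $(\eta_\delta)$ be the ladder system on $S=S_\mu$. A \emph{ladder module for $\mu$} is a module $H$ presented as follows.

If $\sigma=\omega$, choose for each $\delta\in S$ a sequence $\bar r_\delta$ of non-zero elements of $R$. The generators are $x_\beta$ and $y_{\delta,n}$ ($\beta<\mu^+$, $\delta\in S$, $n<\omega$). The relators are
\[
y_{\delta,n}-r_{\delta,n}y_{\delta,n+1}-x_{\eta_\delta(n)}.
\]

If $\sigma>\omega$, choose a ladder system $(\zeta_\varepsilon)$ on $E_\sigma$. The generators are $x_{\beta,n}$, $z_{\delta,i}$ and $y_{\delta,\varepsilon,n}$ ($\beta<\mu^+$, $\delta\in S$, $i<\sigma$, $\varepsilon\in E_\sigma$, $n<\omega$). The relators are
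\[
y_{\delta,\varepsilon,n}-\rho_ny_{\delta,\varepsilon,n+1}-x_{\eta_\delta(\varepsilon),n}-z_{\delta,\zeta_\varepsilon(n)}.
\]
\end{definition}

In both cases the relators are linearly independent. So $\Ext(H,B)=0$ if and only if, for every family $c$ in $B$ indexed like the relators, the $x$'s and $z$'s can be given values in $B$ such that, respectively,
\begin{gather}
(c_{\delta,n}+x_{\eta_\delta(n)})_n\text{ is $\bar r_\delta$-solvable for all }\delta;\label{one}\\
(c_{\delta,\varepsilon,n}+x_{\eta_\delta(\varepsilon),n}+z_{\delta,\zeta_\varepsilon(n)})_n\text{ is solvable for all }\delta,\varepsilon.\label{two}
\end{gather}
We use the same letter for a generator and its value.

For singular $|A|$ we need Shelah's very weak diamond (\cite{Sh667}, \cite[Lemma 11]{ES0}). We recall the argument in order to show that $(\mathbf P_\kappa)$ suffices for it.

\begin{lemma}\label{vwd}
Let $\mu>\kappa$ be singular of cofinality $\sigma$, and let $Z$ be a set with $2\le|Z|\le\mu^+$. There are sets $D^\delta_i\subseteq Z$ of cardinality $<\mu$, for $\delta\in S_\mu$ and $i<\sigma$, such that for every $h:\mu^+\to Z$ some $\delta\in S_\mu$ satisfies $h(\eta_\delta(i))\in D^\delta_i$ for all $i<\sigma$.
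\end{lemma}

\begin{proof}
Write each $\delta\in S_\mu$ as $\bigcup_{j<\sigma}b^\delta_j$ with $|b^\delta_j|<\mu$. The set $I$ of functions $\sigma\to\sigma$ has size $<\mu$, so we can list the functions $I\to Z$ as $(f_\gamma)_{\gamma<\mu^+}$. Each $g\in I$ gives a candidate
\[
D^\delta_i=\{f_\gamma(g):\gamma\in b^\delta_{g(i)}\}.
\]
Suppose each candidate has a counterexample $h_g$. Choose $k:\mu^+\to\mu^+$ with $f_{k(\beta)}(g)=h_g(\beta)$ for all $\beta$ and $g$. Take $\delta\in S_\mu$ closed under $k$, and then $g$ with $k(\eta_\delta(i))\in b^\delta_{g(i)}$ for all $i$. This $\delta$ contradicts the choice of $h_g$.
\end{proof}

\begin{theorem}\label{singular}
If $|A|=\mu$ is singular, then $\Ext(H,A)\ne0$ for some ladder module $H$ for $\mu$.
\end{theorem}

\begin{proof}
Suppose first that $\cf\mu=\omega$, and apply Lemma \ref{vwd} with $Z=A$. For each $\delta\in S_\mu$, choose recursively an increasing chain of pure submodules $B_n\supseteq D^\delta_n$ of size $<\mu$ with union $A$, together with $r_{\delta,n}\ne0$ and
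\[
c_{\delta,n}\in B_{n+1}\setminus(B_n+r_{\delta,n}A).
\]
This is possible because $A/B_n$ is not divisible, by Lemma \ref{noncot}. Given any values $x_\beta\in A$, there is $\delta$ with $x_{\eta_\delta(n)}\in D^\delta_n$ for all $n$. For this $\delta$, Lemma \ref{nosol} shows that \eqref{one} fails.

Now suppose that $\sigma=\cf\mu>\omega$, and apply Lemma \ref{vwd} with $Z=A^\omega$. Write $A$ as the union of a continuous chain $(A_\varepsilon)_{\varepsilon<\sigma}$ of submodules of size $<\mu$. Let $B_{\delta,\varepsilon}$ be generated by $A_\varepsilon$ and the terms of the sequences in $D^\delta_\varepsilon$. By Lemma \ref{noncot} there is a sequence $(c_{\delta,\varepsilon,n})_n$ in $A$ whose image in $A/B_{\delta,\varepsilon}$ is not solvable.

Given values for the $x$'s and $z$'s, take $\delta$ such that $(x_{\eta_\delta(\varepsilon),n})_n\in D^\delta_\varepsilon$ for all $\varepsilon$. Since $E_\sigma$ is stationary, there is $\varepsilon\in E_\sigma$ with $z_{\delta,i}\in A_\varepsilon$ for all $i<\varepsilon$. Modulo $B_{\delta,\varepsilon}$, the sequence in \eqref{two} equals $(c_{\delta,\varepsilon,n})_n$. So \eqref{two} fails.
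\end{proof}

\begin{theorem}\label{successor}
Let $|A|=\mu^+$ and $\sigma=\cf\mu$. If $\sigma=\omega$, or if $N_0$ is $\sigma$-sensitive, then $\Ext(H,A)\ne0$ for some ladder module $H$ for $\mu$.
\end{theorem}

\begin{proof}
Using Lemma \ref{noncot}, choose a $\mu^+$-filtration $(A_\alpha)$ of $A$ by pure submodules such that:
\begin{enumerate}
\item[(i)] $A_{\alpha+1}$ contains a sequence $(a^\alpha_n)_n$ which is not solvable in $A/A_\alpha$;
\item[(ii)] if some submodule of $A/A_\alpha$ of size $\le\mu$ is outside $\lp N_0$, then so is $A_{\alpha+1}/A_\alpha$.
\end{enumerate}

If $\sigma=\omega$, put $\bar r_\delta=\bar\rho$ and $c_{\delta,n}=a^\delta_n$. Given values $x_\beta\in A$, there is $\delta\in S_\mu$ with $x_\beta\in A_\delta$ for all $\beta<\delta$. Then \eqref{one} fails by (i).

Let $\sigma>\omega$. We apply Lemma \ref{diamond} to the set $S^{\mu^+}_\sigma$, and use (ii). For each $\delta\in S_\mu$ this gives $\delta^*>\delta$ of cofinality $\sigma$ such that all submodules of $A/A_{\delta^*}$ of size $\le\mu$ belong to $\lp N_0$. Choose an increasing sequence $(\alpha(\delta,\varepsilon))_{\varepsilon<\sigma}$ cofinal in $\delta^*$ and starting at $\delta$, and put
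\[
c_{\delta,\varepsilon,n}=a_n^{\alpha(\delta,\varepsilon)}.
\]
Suppose that some values of the $x$'s and $z$'s satisfy \eqref{two}, with solutions $y_{\delta,\varepsilon,n}\in A$. Fix $\delta\in S_\mu$ such that $x_{\beta,n}\in A_\delta$ for all $\beta<\delta$ and all $n$. Write $B=A_{\delta^*}$ and $B_\varepsilon=A_{\alpha(\delta,\varepsilon)}$.

Build a continuous chain $(U_\varepsilon)_{\varepsilon<\sigma}$ of submodules of $A$ of rank $<\sigma$ with the following properties. Each $U_\varepsilon+B$ is pure in $A$, and $U_{\varepsilon+1}$ contains $z_{\delta,\varepsilon}$ and, if $\varepsilon\in E_\sigma$, all the $y_{\delta,\varepsilon,n}$. Purity can be arranged because a submodule of $A/B$ of rank $<\sigma$ has fewer than $\sigma$ generators.

The modules $T_\varepsilon=(U_\varepsilon+B)/B$ form a $\sigma$-filtration of a submodule of $A/B$ of size $\le\mu$, hence of a member of $\lp N_0$. Each $U_i\cap B$ has fewer than $\sigma$ generators, so it lies in some $B_j$. Hence
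\begin{equation}\label{meet}
U_\varepsilon\cap B\subseteq B_\varepsilon
\end{equation}
for a club of $\varepsilon<\sigma$. By sensitivity, there is $\varepsilon\in E_\sigma$ satisfying \eqref{meet} for which the torsion-free module $T_{\varepsilon+1}/T_\varepsilon$ is reduced. Consider the equations
\begin{equation}\label{eqs}
y_{\delta,\varepsilon,n}-\rho_ny_{\delta,\varepsilon,n+1}
=c_{\delta,\varepsilon,n}+x_{\eta_\delta(\varepsilon),n}+z_{\delta,\zeta_\varepsilon(n)}.
\end{equation}
The three terms on the right lie in $B$, $B_\varepsilon$ and $U_\varepsilon$, respectively. So the cosets of the $y_{\delta,\varepsilon,n}$ define a homomorphism $Q\to T_{\varepsilon+1}/T_\varepsilon$, which must be zero. Thus all the $y_{\delta,\varepsilon,n}$ lie in $U_\varepsilon+B$.

By \eqref{meet}, the rule $u+b\mapsto b+B_\varepsilon$ defines a homomorphism $U_\varepsilon+B\to A/B_\varepsilon$. Applied to \eqref{eqs}, it shows that $(c_{\delta,\varepsilon,n})_n$ is solvable in $A/B_\varepsilon$. This contradicts (i).
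\end{proof}

\section{Vanishing of Ext by uniformization}

The following is the analogue of \cite[Theorem 16]{ES0}, which is credited there to Shelah and Str\"ungmann.

\begin{theorem}\label{unif}
Assume $(\mathbf P_\kappa)$. If $H$ is a ladder module for some $\mu\ge\kappa$ and $|B|\le\kappa$, then $\Ext(H,B)=0$.
\end{theorem}

\begin{proof}
Given $c$, we make all the sequences in \eqref{one} or \eqref{two} eventually zero. If $\cf\mu=\omega$, it is enough to uniformize the colourings $n\mapsto-c_{\delta,n}$.

Let $\sigma=\cf\mu>\omega$ and $E=E_\sigma$. We recall that for $\beta<\gamma<\sigma$, the ladders $\zeta_\varepsilon$ with $\varepsilon\in E\cap(\beta,\gamma]$ have pairwise disjoint tails lying above $\beta$. This is proved by induction on $\gamma$, the successor step being trivial. For limit $\gamma$, non-reflection gives a continuous increasing sequence $(\gamma_i)$ cofinal in $\gamma$, with $\gamma_0=\beta$ and $\gamma_i\notin E$ for $i>0$. Apply the induction hypothesis to each interval $(\gamma_i,\gamma_{i+1}]$. If $\gamma\in E$, each of the resulting tails meets $\zeta_\gamma$ in a finite set, and can be shortened to miss it.

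For each $n$, uniformize the colourings $\varepsilon\mapsto-c_{\delta,\varepsilon,n}$ (zero outside $E$) by a function $\beta\mapsto x_{\beta,n}$. As $\sigma$ is regular and uncountable, each $\delta$ has a bound $\gamma_\delta<\sigma$ such that
\[
c_{\delta,\varepsilon,n}+x_{\eta_\delta(\varepsilon),n}=0\quad\text{for all $n$ and all $\varepsilon\in E$ above $\gamma_\delta$}.
\]
Fix $\delta$, and choose disjoint tails of the $\zeta_\varepsilon$ with $\varepsilon\le\gamma_\delta$. On these tails put $z_{\delta,\zeta_\varepsilon(n)}=-c_{\delta,\varepsilon,n}-x_{\eta_\delta(\varepsilon),n}$, and let all other $z_{\delta,i}$ be zero. This takes care of $\varepsilon\le\gamma_\delta$. If $\varepsilon>\gamma_\delta$, then $\zeta_\varepsilon(n)>\gamma_\delta$ for large $n$, so again the sequence is eventually zero.
\end{proof}

\begin{corollary}\label{core}
Assume $(\mathbf P_\kappa)$. Let $|R|+|N|\le\kappa$, and let $N_0$ be a non-cotorsion image of $N$. If $A\in\lp N\cap(\lp N)^\perp$ has rank $>\kappa$, then its rank is a successor $\mu^+$, where $\cf\mu>\omega$ and $N_0$ is not $\cf\mu$-sensitive.
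\end{corollary}

\begin{proof}
Sensitivity depends only on $\lp N_0$, so we may assume that $N_0$ is reduced. By Lemma \ref{count}(a), $A/tA\in\lp N_0\cap(\lp N)^\perp$. Its cardinality is the rank of $A$, and is singular or a successor. If the conclusion failed, Theorem \ref{singular} or \ref{successor} would give a ladder module $H$ with $\Ext(H,A/tA)\ne0$. But $H\in\lp N$ by Theorem \ref{unif}, a contradiction.
\end{proof}

We take the following from the proof of \cite[Theorem 17]{ES0}; see also \cite{ES1,ES2}.

\begin{theorem}[Eklof--Shelah]\label{model}
If ZFC is consistent, there is a model $V$ of ZFC + GCH without inaccessible cardinals in which:
\begin{enumerate}
\item[(i)] for each infinite cardinal $\mu$, some stationary subset of $S^{\mu^+}_{\cf\mu}$ carries a ladder system with $\omega$-uniformization, and with $\kappa$-uniformization for all $\kappa<\mu$;
\item[(ii)] $\diamondsuit_{\mu^+}(S^{\mu^+}_{\cf\mu})$ holds for each infinite cardinal $\mu$;
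\item[(iii)] each regular uncountable $\sigma$ has a non-reflecting stationary subset $E_\sigma\subseteq S^\sigma_\omega$ for which $\diamondsuit_\sigma(E_\sigma)$ holds;
\item[(iv)] $\Ext(H,\mathbb Z^{(\omega)})\ne0$ for some Whitehead group $H$.
\end{enumerate}
\end{theorem}

In $V$, $(\mathbf P_\kappa)$ holds for every regular $\kappa$. The only point not listed is $\kappa$-uniformization when $\mu=\kappa=\nu^+$. In that case regard the colours as functions $\nu\to2$, and uniformize each of the $\nu$ coordinates separately. For each $\delta$, the $\nu$ exceptional initial segments have a common bound below $\mu$.

\begin{proof}[Proof of Theorem \ref{rank}]
By Corollaries \ref{core} and \ref{sens}, a rank greater than $\kappa$ has the form $\mu^+$ with $\aleph_0<\cf\mu<|N_0|$. Since $|N_0|\le\kappa\le\mu$, the cardinal $\mu$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{white}]
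We use the classical facts that Whitehead groups are separable and that countable ones are free \cite[Chap.\ XII]{EM}. If $M$ has a $\mathcal W$-precover, then by Lemma \ref{special}, $M\cong B/A$ with $B\in\mathcal W$ and $A\in\mathcal W\cap\mathcal W^\perp$. Theorem \ref{rank}, with $\kappa=\aleph_0$, shows that $A$ is countable, hence free. By Theorem \ref{model}(iv), it has finite rank. So $A$ lies in a finitely generated summand of $B$, and $M$ has the stated form.

Conversely, a group of that form is the quotient of a Whitehead group by a copy of some $\mathbb Z^n$. The quotient map is a special precover.
\end{proof}

\section{Modules of arbitrary cardinality}

Let $\theta\ge\aleph_2$ be regular in $V$. Let $\mathbb P$ be the forcing by countable partial functions from $\theta$ to $2$, which adds $\theta$ Cohen subsets of $\omega_1$. It is countably closed, has the $\aleph_2$-chain condition, and has size $\theta$. We use the following standard consequences. The extension $V[G]$ has the same cofinalities as $V$, and no new $\omega$-sequences of elements of $V$. It satisfies $2^{\aleph_1}=\theta$, and $2^\mu=\mu^+$ for $\mu\ge\theta$. Stationary subsets of regular uncountable cardinals stay stationary, and $\diamondsuit_\sigma(E)$ is preserved for regular $\sigma\ge\theta$.

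\begin{lemma}\label{preserve}
In $V[G]$, $(\mathbf P_\kappa)$ holds for every regular $\kappa>\theta$, with the same sets $E_\sigma$ as in $V$.
\end{lemma}

\begin{proof}
Only uniformization needs proof. Given names $\dot c_\delta$ for colourings, let $c'_\delta(i)$ be the partial function from $\mathbb P$ to $\kappa$ which sends each condition deciding $\dot c_\delta(i)$ to the value decided. There are $\kappa^\theta=\kappa$ such partial functions in $V$, so some $f'\in V$ uniformizes the $c'_\delta$. Put $f(\beta)=f'(\beta)(p)$ for some $p\in G$ in the domain of $f'(\beta)$, and $f(\beta)=0$ if there is none. Then $f$ uniformizes the given colourings.
\end{proof}

Cohen generics have long been used to produce non-split extensions (see, for example, \cite{MS}). Their role here is to remove the restriction $|N|\le\sigma$ from Corollary \ref{sens}.

\begin{theorem}\label{cohen}
In $V[G]$, let $N$ be a non-cotorsion $R$-module. If $|R|+|N|<\theta$, or if $R,N\in V$, then $N$ is $\sigma$-sensitive for every regular uncountable $\sigma$.
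\end{theorem}

\begin{proof}
Suppose not. Then there are a $\sigma$-filtration $(T_\varepsilon)$ of a module in $\lp N$ and a club $C$ such that $Q$ embeds in $T_{\varepsilon+1}/T_\varepsilon$ for all $\varepsilon\in E=E_\sigma\cap C$. Shrinking $T_{\varepsilon+1}$ for $\varepsilon\in E$, we may assume that these quotients are isomorphic to $Q$.

Use the notation of the proof of Lemma \ref{diamond}, presenting these copies of $Q$ by means of $\bar\rho$. Identify $F$ with $R^{(\sigma)}$ by enumerating its basis, and shrink $C$ so that $F_\varepsilon=R^{(\varepsilon)}$ for $\varepsilon\in C$. For $\varepsilon\in E$, let $w_{\varepsilon,n}\in R^{(\varepsilon)}$ be the image under $w_\varepsilon$ of the $n$th relator. Let $J_\varepsilon\subseteq\varepsilon$ be the union of the supports of the $w_{\varepsilon,n}$; it is countable. Fix an unsolvable sequence $(t_n)$ in $N$. Then $(*)$ yields:
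\begin{quote}
$(**)$ For every $e:E\to\{0,1\}$ there is $s:\sigma\to N$ such that $(e(\varepsilon)t_n+s(w_{\varepsilon,n}))_n$ is solvable for all $\varepsilon\in E$.
\end{quote}
Here $s$ is extended linearly to $R^{(\sigma)}$. Once $s\restriction J_\varepsilon$ is known, at least one of the two possible values of $e(\varepsilon)$ gives an unsolvable sequence. Solvability is unaffected by forcing which adds no $\omega$-sequences. We refute $(**)$ in two cases.

\emph{Case 1: $\sigma<\theta$.} If $|R|+|N|<\theta$, take the underlying sets of $R$ and $N$ to be ordinals. Under either hypothesis, the chain condition gives $X\subseteq\theta$ in $V$, with $|X|<\theta$, such that $R$, $N$, $E$ and the family $(w_{\varepsilon,n})$ belong to $W=V[G\restriction X]$. After renaming the remaining coordinates, $V[G]=W[g]$, where $g:\theta\to2$ is $\mathbb P$-generic over $W$. Put $e=g\restriction E$.

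Work in $W$, and suppose that $q$ forces $\dot s$ to satisfy $(**)$ for this $e$. Since $E$ is stationary, for large $\chi$ there is an elementary submodel $M$ of $H(\chi)$ which contains $\mathbb P$, $N$, $q$ and $\dot s$, and for which $M\cap\sigma$ is an ordinal $\varepsilon\in E$. Choose a descending $\omega$-sequence of conditions below $q$, each in $M$, which successively decide $\dot s(\alpha)$ for all $\alpha\in J_\varepsilon$. Their domains are countable members of $M$, hence subsets of $M$. So their union $p$ decides $\dot s\restriction J_\varepsilon$ and is undefined at $\varepsilon$. One of the two extensions of $p$ to $\varepsilon$ forces the sequence in $(**)$ to be unsolvable, a contradiction.

\emph{Case 2: $\sigma\ge\theta$.} If $|N|<\theta$, Corollary \ref{sens} applies in $V[G]$. So assume $R,N\in V$. By the chain condition we may shrink $C$ so that $C\in V$. Fix names $\dot w_\varepsilon$ for the sequences $(w_{\varepsilon,n})_n$, such that every condition forces $\dot w_\varepsilon$ to be an $\omega$-sequence in $R^{(\varepsilon)}$.

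Work in $V$. There are only $\theta^{\aleph_1}=\theta\le\sigma$ maximal antichains in $\mathbb P$. Hence $\diamondsuit_\sigma(E_\sigma)$ provides conditions $q_\varepsilon$ and maximal antichains $I^\varepsilon_\alpha$, for $\alpha<\varepsilon\in E$, with the following property. For every condition $q$ and every sequence $(I_\alpha)_{\alpha<\sigma}$ of maximal antichains, some $\varepsilon\in E$ has $q_\varepsilon=q$ and $I^\varepsilon_\alpha=I_\alpha$ for all $\alpha<\varepsilon$.

By countable closure, choose $p_\varepsilon\le q_\varepsilon$ which decides $\dot w_\varepsilon$, and hence $J_\varepsilon$, and which extends a member of $I^\varepsilon_\alpha$ for every $\alpha\in J_\varepsilon$. Choose $\xi_\varepsilon<\theta$ outside the domain of $p_\varepsilon$. Let $e(\varepsilon)$ be the value of the generic function at $\xi_\varepsilon$.

Suppose $q$ forces $\dot s$ to satisfy $(**)$ for this $e$. Let $I_\alpha$ be a maximal antichain deciding $\dot s(\alpha)$, and take $\varepsilon$ at which $q$ and $(I_\alpha)$ are guessed. Then $p_\varepsilon\le q$ decides $\dot w_\varepsilon$ and $\dot s\restriction J_\varepsilon$. One of its two extensions to $\xi_\varepsilon$ gives a contradiction as before.
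\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
For cotorsion $N$ the precovers exist by \cite{ET2}. Otherwise, take a regular $\kappa>\theta+|R|+|N|$. By Lemma \ref{preserve}, Theorem \ref{cohen} and Corollary \ref{core}, every member of $\lp N\cap(\lp N)^\perp$ has rank $\le\kappa$. By Lemma \ref{count}(b), $Q^{(\kappa^+)}$ has no $\lp N$-precover.
\end{proof}

\begin{remark}\label{limit}
In no model are all non-cotorsion groups $\omega_1$-sensitive. Let $T$ be the $\aleph_1$-free group with generators $z_i$ ($i<\omega_1$) and $y_{\varepsilon,n}$ ($\varepsilon\in E_{\omega_1}$, $n<\omega$), and relators $y_{\varepsilon,n}-\rho_ny_{\varepsilon,n+1}-z_{\zeta_\varepsilon(n)}$. By \cite[Theorem 2]{ET1} there is $N\supseteq\mathbb Z$ with $\Ext(T,N)=0$ such that $N/\mathbb Z$ is a transfinite extension of copies of $T$. Then $N/\mathbb Z$ is reduced \cite[Lemma 2.2]{EST}, so $N$ is not cotorsion. The natural filtration of $T$ shows that $N$ is not $\omega_1$-sensitive. A model in which the equivalence holds for all $N$ at once would therefore need a different argument at the exceptional ranks of Theorem \ref{rank}. We leave its existence open.
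\end{remark}

\end{document}
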